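# Selfinjective algebras with a complete family of generalized standard components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaworska-Pastuszak, Kwiecień and Skowroński studied selfinjective algebras with a generalized standard family of quasi-tubes that is maximally saturated by simple and projective modules. We replace their saturation conditions by a condition on one dimension vector, drop the orthogonality of the components, and classify the resulting algebras. As an application we classify the representation-infinite selfinjective algebras all of whose Auslander–Reiten components are generalized standard. We also show that one of the original saturation conditions needs a correction, and we prove a stronger form of the corrected theorem.

## 1. Introduction

Throughout, $K$ is an algebraically closed field and $A$ is a basic, connected, finite dimensional selfinjective $K$-algebra. We use right modules. We write $\Gamma_A$ for the Auslander–Reiten quiver, $[X]$ for the class of $X$ in $K_0(A)$, $D$ for the duality, and $\hom=\dim_K\operatorname{Hom}$.

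A family of components is *generalized standard* if $\operatorname{rad}^\infty(X,Y)=0$ for all $X,Y$ in it. Equivalently, each member is generalized standard and distinct members are Hom-orthogonal. A *quasi-tube* is a component whose stable part is a stable tube. A *homogeneous tube* is a component that is a stable tube of rank one.

An algebra $B$ is *almost concealed canonical* (respectively *concealed canonical*) if it is the endomorphism algebra of a tilting sheaf (respectively tilting bundle) on a weighted projective line [LM, LS1]. It is of domestic, tubular or wild type according to the type of that line.

The repetitive category $\widehat B$ has objects $e_{m,i}$, $m\in\mathbb Z$, and its Nakayama automorphism $\nu$ raises $m$ by one. An automorphism of $\widehat B$ is *positive* if it never lowers $m$, *rigid* if it preserves $m$, and *strictly positive* if it is positive but not rigid.

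### Known results

Jaworska-Pastuszak, Kwiecień and Skowroński [JKS] consider a generalized standard family $\mathcal C$ of quasi-tubes and simple modules $S,T\notin\mathcal C$ satisfying:

- **(MS1)** A quasi-tube of $\mathcal C$ of rank $r$ contains exactly $r-1$ simple or projective modules.
- **(MS2)** The composition factors of modules in $\mathcal C$ are $S$, $T$, the simple modules in $\mathcal C$, and the tops and socles of the projectives in $\mathcal C$.
- **(MS3)** $\mathcal C$ consists of all quasi-tubes containing a module with top $T$ and socle $S$.

Their Theorem 1.1 states that such a family exists if and only if $A\cong\widehat B/(\varphi\nu)$, where $B$ is a branch extension of a canonical algebra and either $\varphi$ is strictly positive, or $\varphi$ is rigid and $B$ is canonical.

Two related classifications assume more than generalized standardness.

- Karpicz, Skowroński and Yamagata [KSY] treat families of quasi-tubes that have common composition factors, are closed under composition factors, and contain no module lying on an infinite short cycle.
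- Karpicz [Ka] treats algebras whose component quiver has no cycles of length one or two.

Both obtain certain algebras $\widehat B/(\varphi\nu^2)$ with $B$ almost concealed canonical and $\varphi$ positive. These two papers allow artin algebras; we work over $K$, as in [JKS].

### New results

**Definition.** A family $\mathcal C$ of components of $\Gamma_A$ is *complete* if it contains a homogeneous tube whose mouth module $E$ has the following property: every indecomposable $X$ with $[X]=[E]$ and $\operatorname{Hom}(E,X)=0$ lies in $\mathcal C$.

No assumption is made on simple or projective modules, or on the shape of the other components. The *tubular families* of $\Gamma_{\widehat B}$ are its $\mathbb P^1$-families of quasi-tubes, recalled in Section 6.

**Theorem A.**

1. *$\Gamma_A$ has a complete family, each member of which is generalized standard, if and only if $A\cong\widehat B/(\varphi\nu)$, where $B$ is almost concealed canonical and one of the following holds:*
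   - *(a) $\varphi$ is strictly positive;*
   - *(b) $\varphi$ is rigid, and in some tubular family of $\Gamma_{\widehat B}$ it fixes no quasi-tube containing a projective.*
2. *$\Gamma_A$ has a complete generalized standard family if and only if $A\cong\widehat B/(\varphi\nu)$, where either $B$ is almost concealed canonical and $\varphi$ is strictly positive, or $B$ is concealed canonical and $\varphi$ is rigid.*

Part 2 extends the classification of [JKS] from canonical to all concealed canonical algebras. Part 1 also removes orthogonality. The next theorem needs only the absence of loops in the component quiver, whereas [Ka] also excludes cycles of length two.

**Theorem B.** *Let $A$ be representation-infinite. Every component of $\Gamma_A$ is generalized standard if and only if $A\cong\widehat B/(\varphi\nu)$, where $B$ is almost concealed canonical and one of the following holds:*

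- *(a) $B$ is of domestic or tubular type and $\varphi$ is strictly positive;*
- *(b) $B$ is of tubular type, and $\varphi$ is rigid and fixes no component of $\Gamma_{\widehat B}$ containing a projective.*

Case (b) occurs in characteristic different from 2. Take the algebra of type $(2,2,2,2)$ with a fixed-point-free automorphism from [Ka, Lemma 3.1]. A quasi-tube of rank at most two contains at most one projective (see [JKS, §1]).

Condition (MS3) says nothing about modules outside quasi-tubes. For this reason [JKS, Theorem 1.1] fails as literally stated (Example 7.1). The natural correction is:

- **(MS3′)** Modules with top $T$ and socle $S$ exist, and all of them lie in $\mathcal C$.

With this correction, (MS1) is unnecessary.

**Theorem C.** *Let $\mathcal C$ be a generalized standard family of quasi-tubes satisfying (MS2) and (MS3′) for simple modules $S,T\notin\mathcal C$. Then $\mathcal C$ is complete, and $A$ has the form stated in [JKS, Theorem 1.1].*

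The main step is to put $E$ into a family of modules over a projective curve. This family yields a derived equivalence between a quotient of $A$ and a weighted projective line.

### Standard facts

We use the Auslander–Reiten formulas freely, together with the following facts.

**(F1)** For given $X,Y$ we have $\operatorname{rad}^\infty(X,Y)=\operatorname{rad}^n(X,Y)$ for large $n$. A map between indecomposables that is not in $\operatorname{rad}^n$ yields a path of length less than $n$ in $\Gamma_A$. In particular, let $\mathcal C$ be generalized standard, $X,Y\in\operatorname{add}\mathcal C$, and $N\notin\mathcal C$ indecomposable. Then every composite $X\to N\to Y$ is zero.

**(F2)** If $A$ is representation-infinite, a generalized standard component containing a module $X$ with $\operatorname{Ext}^1(X,X)\ne0$ is a quasi-tube. Indeed, $\operatorname{Hom}(X,\tau X)\neq0$ gives an oriented cycle, and the theorem of Liu and Zhang applies (see [JKS, Proposition 3.1]).

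**(F3)** If $\underline{\operatorname{Hom}}(N,-)$ or $\underline{\operatorname{Hom}}(-,N)$ vanishes on a nonprojective $\tau$-orbit, it vanishes on the whole component. This follows by induction along Auslander–Reiten triangles.

## 2. One generalized standard quasi-tube

Let $\mathcal C$ be a generalized standard quasi-tube of rank $r$. Put $\mathcal A=\operatorname{add}\mathcal C$, and let $\mathcal U$ be its image in the stable category. Let $P$ be the sum of the indecomposable projectives in $\mathcal C$. Fix a complete set of primitive orthogonal idempotents of $A$, and define partial sums $e^\pm$ by
$$e^+A\cong P\cong D(Ae^-).$$

**Lemma 2.1.**

(a) *Let $\eta:0\to X\to Y\to Z\to0$ be exact with $X,Z\in\mathcal A$. Then $Y\in\mathcal A$. Moreover, $\operatorname{Hom}(N,\eta)$ and $\operatorname{Hom}(\eta,N)$ are exact for every indecomposable $N\notin\mathcal C$.*

(b) *If $X\in\mathcal C$ is nonprojective, then $\Omega^{\pm1}X\notin\mathcal C$.*

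(c) *$\mathcal U$ is equivalent to the category of nilpotent representations of an oriented cycle with $r$ vertices. Its short exact sequences are the triangles with terms in $\mathcal U$.*

*Proof.* (a) Closure under extensions is known (see [Ka, §1]); we include a proof. Let $\mathsf F$ be the cokernel of $\operatorname{Hom}(-,Y)\to\operatorname{Hom}(-,Z)$. Suppose that $N$ is indecomposable and $g:N\to Z$ satisfies $\eta g\ne0$. Auslander–Reiten duality gives $h:\tau^{-1}X\to N$ with $gh\ne0$. By (F1), $N$ lies in $\mathcal C$, within a bounded distance of a summand of $Z$. This and its dual give the exactness statements.

It also shows that $\mathsf F$ has finite length. Its composition factors are resolved by almost split sequences in $\mathcal C$, so its minimal projective resolution is represented by modules in $\mathcal A$. The resolution given by $\eta$ differs from the minimal one only by summands of $X$ and $Z$. Hence $Y\in\mathcal A$.

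(b) Otherwise $\Omega$ preserves the stable part of $\mathcal C$. By (a), $\mathcal A$ then contains the projective cover and injective envelope of every $X\in\mathcal C$. So every $X\in\mathcal C$ admits a nonzero composite $P\to X\to P$. By (F1), $\mathcal C$ is finite, a contradiction.

(c) By (a), $\mathcal U$ is extension closed in the stable category. Consider a triangle $X\to Y\to Z\to\Omega^{-1}X$ with $X,Y,Z\in\mathcal U$. By (a) and (b), the connecting map
$$\underline{\operatorname{Hom}}(\Omega^{-1}W,Z)\to\operatorname{Ext}^1(\Omega^{-1}W,X)$$
vanishes for $W\in\mathcal U$. Thus $X\to Y$ is a monomorphism in $\mathcal U$, and dually $Y\to Z$ is an epimorphism. Hence these triangles form an exact structure [NP, Corollary 3.18].

Let $U=U_1\to U_2\to\cdots$ be the ray starting at a mouth object, and let $u_n:U\to U_n$ be the composite. Using the mesh relations inductively, choose the irreducible maps so that $u_n$ is killed by the component of the source map of $U_n$ pointing towards the mouth. A nonisomorphism from $U$ to a mouth object then factors through every $u_n$, and so is zero by (F1).

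The mouth objects are therefore orthogonal bricks. In an exact category, the objects filtered by a set of orthogonal bricks form an exact abelian subcategory with these bricks as simple objects [En]. By the Auslander–Reiten triangles, this subcategory is all of $\mathcal U$. Its Ext-quiver is an oriented $r$-cycle. Every proper quotient of the completed path algebra of this cycle is representation-finite, so there are no relations. ∎

Thus $\operatorname{Ext}^1_{\mathcal U}=\operatorname{Ext}^1_A$, and indecomposables of $\mathcal U$ are uniserial. Write $\ell$ for length in $\mathcal U$. An indecomposable has self-extensions exactly when $\ell\ge r$.

The sum of the cycles of length $r$ defines a natural endomorphism $\sigma$ of the identity of $\mathcal U$. An indecomposable is killed by $\sigma^n$ exactly when $\ell\le nr$. Those of length $nr$ are projective among the objects killed by $\sigma^n$.

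Put
$$\mathcal R=\{X\in\mathcal A: Xe^-=0\}=\{X\in\mathcal A:\operatorname{Hom}(X,P)=0\}.$$

**Lemma 2.2.** *Let $Y\in\mathcal A$.*

(a) *$(\operatorname{top}Y)e^-=0$ and $(\operatorname{soc}Y)e^+=0$.*

(b) *$Ye^-$ and $Y(1-e^+)$ are submodules, and $\overline Y:=Y/Ye^-$ lies in $\mathcal R$.*

(c) *For $X\in\mathcal A$, we have $\operatorname{Hom}(X,Y)=\underline{\operatorname{Hom}}(X,Y)$ if $Xe^-=0$ or $Ye^+=0$. This identifies $\mathcal R$ with the torsion class $\{X:\underline{\operatorname{Hom}}(X,\operatorname{rad}P)=0\}$ of $\mathcal U$. A short sequence in $\mathcal R$ is exact in $\mathcal U$ if and only if it is exact in $\operatorname{mod}A$.*

*Proof.* (a) By Lemma 2.1(b), no summand of $\operatorname{soc}P$ or $\operatorname{top}P$ lies in $\mathcal C$. Apply (F1).

(b) By (F1), all composites $Y\to D(A(1-e^-))\to P$ and $P\to(1-e^+)A\to Y$ vanish. This says that $Ye^-A(1-e^-)=0$ and $Y(1-e^+)Ae^+=0$.

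Let $S\subseteq Ye^-$ be simple, with injective envelope $P'\in\mathcal C$. The pushout of $S\to Y$ and $S\to P'$ is isomorphic to $P'\oplus Y/S$. It is also an extension of $P'/S$ by $Y$. Hence $Y/S\in\mathcal A$, and induction gives $\overline Y\in\mathcal A$.

(c) By (F1), a map in $\mathcal A$ that factors through a projective factors through $\operatorname{add}P$. This gives the first assertion.

If $X$ has no projective summand and $\underline{\operatorname{Hom}}(X,\operatorname{rad}P)=0$, then
$$\operatorname{Hom}(X,P)=\operatorname{rad}(\operatorname{End}P)\cdot\operatorname{Hom}(X,P),$$
so $X\in\mathcal R$ by Nakayama's lemma. The converse is clear. The last assertion holds because $\mathcal R$ is extension closed in $\operatorname{mod}A$ and contains no nonzero projective. ∎

**Lemma 2.3.** *Let $X\in\mathcal C$ have $\ell(X)\ge r$, and let $N\notin\mathcal C$ be indecomposable and nonprojective.*

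(a) *If $Ne^+=0$ and $\operatorname{Hom}(X,N)=0$, then $\operatorname{Hom}(\mathcal A,N)=0$.*

(b) *If $\Omega N\notin\mathcal C$ and $\underline{\operatorname{Hom}}(X,N)=0$, then $\underline{\operatorname{Hom}}(\mathcal A,N)=0$.*

*The dual statements also hold.*

*Proof.* By Lemma 2.1(a), the dimension of the Hom space in question is an additive nonnegative function on $\mathcal U$. Every simple object of $\mathcal U$ is a composition factor of $X$. ∎

Suppose that $X\in\mathcal R$ is indecomposable of length $r$. Let $\Pi_n$ be the indecomposable of length $nr$ with the same top in $\mathcal U$. It is filtered by $X$, so it lies in $\mathcal R$. Put $\Pi(X)=\varprojlim\Pi_n$.

**Lemma 2.4.** *In this situation:*

(a) *Every indecomposable of $\mathcal U$ embeds properly in an indecomposable of $\mathcal R$. In particular, $\mathcal R$ has no nonzero Ext-injective object.*

(b) *$\Pi(X)$ is free of finite rank over $K[[\sigma]]$, and $\Pi(X)/\sigma^n=\Pi_n$.*

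(c) *Let $\cdots\to V_2\to V_1$ be $\mathcal U$-epimorphisms in $\mathcal R$ with $\sigma^nV_n=0$. Every map $X\to V_1$ lifts to an $A$-linear map $\Pi(X)\to\varprojlim V_n$ commuting with $\sigma$.*

*Proof.* For (a), note that $\mathcal R$ contains all $\mathcal U$-quotients of the $\Pi_n$. For (b), the sequences $0\to\Pi_m\to\Pi_{m+n}\to\Pi_n\to0$ are exact as sequences of modules, and $\sigma^n$ factors as $\Pi_{m+n}\to\Pi_m\to\Pi_{m+n}$. For (c), lift successively using the relative projectivity of $\Pi_n$. ∎

**Lemma 2.5.** *If infinitely many nonisomorphic indecomposable $A$-modules of bounded dimension lie in generalized standard components, then one of them lies in a homogeneous tube.*

*Proof.* Modules without self-extensions have open orbits, so there are finitely many of bounded dimension. By (F2), almost all the given modules lie in quasi-tubes. Each such quasi-tube contains only finitely many of them, since $\hom(X,X)\ge\ell(X)/r$. Only finitely many quasi-tubes contain projectives. Finally, a module in a generalized standard stable tube of rank greater than one has a mouth submodule without self-extensions. So only finitely many such tubes occur. ∎

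## 3. A projective curve of modules

In Sections 3–5 we fix a complete family, each member of which is generalized standard, and a module $E$ as in the definition. Then $E$ is a brick and $\tau E\cong E$.

Let $f:P_1\to P_0$ be a minimal projective presentation of $E$. For every module $N$ there is an exact sequence
$$0\to\operatorname{Hom}(E,N)\to\operatorname{Hom}(P_0,N)\xrightarrow{f_N}\operatorname{Hom}(P_1,N)\to D\operatorname{Hom}(N,\tau E)\to0.\tag{1}$$
Hence $\theta(N)=\hom(E,N)-\hom(N,E)$ is a linear function of $[N]$.

Following [Ki], call $N$ *semistable* if $\theta(N)=0$ and $\theta\le0$ on its submodules. Call it *stable* if, in addition, $N\neq0$ and $\theta<0$ on its proper nonzero submodules. The brick $E$ is stable.

Let $A\to\Lambda$ be the universal localization at $f$. It is a ring epimorphism, $\Lambda$ is a finitely generated $K$-algebra, and the $\Lambda$-modules are the $A$-modules $N$ with $f_N$ bijective. The finite dimensional ones are the modules Hom-orthogonal to $E$, and they are semistable.

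**Lemma 3.1.** *There are a function field $L$ in one variable over $K$ and an absolutely simple $\Lambda\otimes L$-module $G$, of dimension vector $[E]$ over $L$, such that the traces of the elements of $\Lambda$ on $G$ generate $L$ over $K$.*

*Proof.* Let $d=\dim E$. The orbit of $E$ in the variety of $d$-dimensional modules is not open. Otherwise the $K[[\sigma]]$-point given by $\Pi(E)$ would factor through the orbit, and the self-extension $\Pi_2$ would split.

Choose an irreducible curve $Z$ through $E$ that is not contained in the closure of its orbit. Stability is open, so almost all points of $Z$ are stable and not isomorphic to $E$. They are therefore simple $\Lambda$-modules. By Burnside's theorem, the generic point gives a representation of $\Lambda$ whose image spans $M_d(K(Z))$.

Let $L\subseteq K(Z)$ be generated by its traces. If $L=K$, almost all points of $Z$ are isomorphic to a single simple $\Lambda$-module $N$. Then $\operatorname{Hom}(N,E)\ne0$ by semicontinuity, a contradiction. So $L$ has transcendence degree one.

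Nondegeneracy of the trace form shows that the $L$-span of the image of $\Lambda$ is an $L$-form of $M_d(K(Z))$. It splits by Tsen's theorem. Let $G$ be its simple module. ∎

Invertibility of $f_N$ descends along field extensions. This gives:

**(T)** If $L'\supseteq L$ is a field and the $A\otimes L'$-module $G\otimes_LL'$ is defined over a subfield $L_0\supseteq K$, then $L\subseteq L_0$.

Let $\mathbb Y$ be the smooth projective curve with function field $L$. For a closed point $y$, write $O=O_y$ for its local ring and $t$ for a uniformizer. A *lattice* is a finitely generated $A\otimes O$-submodule spanning $G$. The next proof adapts the lattice arguments of Langton and Ribet.

**Lemma 3.2.** *There is a vector bundle $\mathcal E$ on $\mathbb Y$ with a right $A$-action and generic fibre $G$, such that every fibre $E_y$ is indecomposable and is either isomorphic to $E$ or a $\Lambda$-module. Some fibre is isomorphic to $E$.*

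*Proof.* Fix a basis of $G$. For almost all $y$, its $O_y$-span is $\Lambda$-stable and has simple reduction. It suffices to find suitable lattices at the remaining points.

For a lattice $M$, let $v(M)$ be the length of the cokernel of $f_M$. For lattices $M'\subseteq M$, the snake lemma gives
$$v(M')-v(M)=\theta(M/M').$$
Choose $M$ with $v(M)$ minimal. Then $M/tM$ is semistable. If $\operatorname{Hom}(E,M/tM)\ne0$, then $M/tM\cong E$. Otherwise (1) gives $v(M)=0$, so $M$ is $\Lambda$-stable.

In the latter case the image of $\Lambda\otimes O$ contains $t^c\operatorname{End}_O(M)$ for some $c$. Hence every $\Lambda$-stable lattice $N\subseteq M$ with $N\not\subseteq tM$ contains $t^cM$. Choose a minimal such $N$. All its proper $\Lambda$-stable sublattices lie in $N\cap tM$. So $N/tN$ has simple top over $\Lambda$, and is indecomposable.

If no fibre were $E$, all traces would be regular on $\mathbb Y$ and hence constant. ∎

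Let $M_y$ be the stalk of $\mathcal E$ at $y$. By completeness, $E_y=M_y/tM_y$ lies in a member $\mathcal C_y$ of our family. If $E_y$ had no self-extensions, its orbit would be open and $G\otimes\overline L\cong E_y\otimes\overline L$, contrary to (T). So $\mathcal C_y$ is a quasi-tube by (F2). We use the notation of Section 2 with a subscript $y$.

**Lemma 3.3.**

(a) *$E_ye_y^+=0=E_ye_y^-$.*

(b) *$M_y/t^nM_y$ is an indecomposable object of $\mathcal R_y$ of length $nr_y$.*

(c) *$\mathcal C_x\ne\mathcal C_y$ for $x\ne y$.*

*Proof.* (a) If $E_y\cong E$, then $e_y^\pm=0$. Otherwise (F3) shows that there are no nonzero stable maps between $E$ and $\mathcal C_y$. For a projective $P'\in\mathcal C_y$ this gives
$$\operatorname{Hom}(\operatorname{soc}P',E)\cong\operatorname{Ext}^1(P'/\operatorname{soc}P',E)=0,$$
$$\operatorname{Hom}(E,\operatorname{top}P')\cong\operatorname{Ext}^1(E,\operatorname{rad}P')=0.$$
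Thus $\theta(\operatorname{soc}P')\ge0\ge\theta(\operatorname{top}P')$.

All $M_y/t^nM_y$ lie in $\mathcal A_y$. By Lemma 2.2(b), $Ge_y^-$ and $G(1-e_y^+)$ are therefore $A\otimes L$-submodules of $G$. If $N$ is either one, then $\theta(N)\ge0$ and $f_N$ is injective, so $f_N$ is bijective. Hence $N$ is $\Lambda$-stable and equals $0$ or $G$. Lemma 2.2(a), applied to $E_y$, excludes $Ge_y^-=G$ and $G(1-e_y^+)=0$.

(b) By (a), $M_y/t^nM_y\in\mathcal R_y$. By naturality, $\sigma$ induces an $A\otimes\widehat O$-endomorphism of the completion $\widehat M_y$. As $G$ is absolutely simple, this is a scalar $s\in\widehat O$. It is nilpotent on $E_y$, so $s\in t\widehat O$ and $\sigma E_y=0$. Since $E_y$ has self-extensions, $\ell(E_y)=r_y$.

Lemma 2.4(c) and Nakayama's lemma give
$$\Pi(E_y)\otimes_{K[[\sigma]]}\widehat O\cong\widehat M_y,\qquad\sigma\mapsto s.$$
By (T), $s\ne0$ and $L\subseteq K((s))$. Since $t\in L$, the element $s$ is a uniformizer. Thus $\widehat M_y\cong\Pi(E_y)$.

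(c) Suppose $\mathcal C_x=\mathcal C_y$. By the proof of (b), $\sigma$ identifies both completed local rings with $K[[\sigma]]$. Both fibres have length $r_y$, so there is a nonzero map $E_x\to E_y$. It lifts to a nonzero $K[[\sigma]]$-linear map $\widehat M_x\to\widehat M_y$. After inverting $\sigma$, this is an isomorphism of simple $\Lambda\otimes K((\sigma))$-modules. The two embeddings $L\to K((\sigma))$ therefore agree on traces, so they are equal. Hence $x=y$. ∎

Although we did not assume orthogonality, the following part of it is automatic.

**Lemma 3.4.** *For $x\ne y$ we have $\underline{\operatorname{Hom}}(\mathcal A_x,\mathcal A_y)=0$ and $\operatorname{Hom}(\mathcal A_x,\mathcal R_y)=0$.*

*Proof.* Let $N\in\mathcal C_y$. For any point $z$,
$$D\operatorname{Hom}(M_z/t^nM_z,N)\cong(M_z\otimes_ADN)/t^n.$$
Hence $\frac1n\hom(M_z/t^nM_z,N)$ tends to $\dim_L(G\otimes_ADN)$, independently of $z$. For $z=y$ the Hom dimensions are at most $\ell(N)$, by Lemmas 2.2(c) and 3.3, so the limit is zero. For $z=x$ the limit is $\hom(E_x,N)$, by Lemma 2.1(a).

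Thus $\operatorname{Hom}(E_x,\mathcal A_y)=0$, and dually $\operatorname{Hom}(\mathcal A_x,E_y)=0$. Applying powers of $\tau$ and (F3) gives the first assertion.

Suppose $h:Y\to N$ is nonzero, with $Y\in\mathcal C_x$ and $N\in\mathcal R_y$ indecomposable. If $Y$ is projective, replace it by $Y/\operatorname{soc}Y$. Let $Z$ be an indecomposable summand of the image; it is nonprojective. The epimorphism $Y\to Z$ and the monomorphism $Z\to N$ are nonzero in the stable category. So $Z\notin\mathcal C_x\cup\mathcal C_y$.

We also have $\operatorname{Hom}(E_x,Z)=0=\operatorname{Hom}(Z,E_y)$. Lemma 2.3(b) and its dual force $\Omega Z\in\mathcal C_x$ and $\Omega^{-1}Z\in\mathcal C_y$. Since $\tau=\nu_A\Omega^2$, the Nakayama functor $\nu_A$ takes $\mathcal C_x$ to $\mathcal C_y$. Hence $e_x^+=e_y^-$, so $Ne_x^+=0$. Now Lemma 2.3(a) gives $h=0$, a contradiction. ∎

## 4. An almost concealed canonical quotient

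From now on put
$$\mathcal R=\operatorname{add}\bigcup_y\mathcal R_y,\qquad I=\operatorname{ann}_A\mathcal R,\qquad B=A/I.$$
By Lemma 3.4, distinct $\mathcal R_y$ are orthogonal for Hom and $\operatorname{Ext}^1_A$. Thus $\mathcal R$ is extension closed in $\operatorname{mod}A$, and $\operatorname{Ext}^1_B=\operatorname{Ext}^1_A$ on $\mathcal R$. Since $\mathcal R$ contains a faithful $B$-module, it cogenerates $B$ and generates $DB$.

**Lemma 4.1.** *Let $X\in\mathcal R_y$ be indecomposable.*

(a) *An indecomposable projective $B$-module $Q$ with $\operatorname{Hom}(\mathcal A_y,Q)\ne0$ lies in $\mathcal R_y$. Moreover, $\operatorname{Hom}_A(I,X)=0$.*

(b) *$\operatorname{Hom}(DB,X)=0$.*

(c) *$\tau_B^{-1}X\in\mathcal R_y$ and $\operatorname{pd}_BX\le1$.*

*Proof.* Below, $X'$ denotes a module in $\mathcal R_y$, and $X''$ a sum of modules in the other $\mathcal R_x$.

(a) Embed $Q$ in some $X'\oplus X''$. By Lemma 3.4, a nonzero map from $\mathcal A_y$ to $Q$ has nonzero composite to $X'$. By (F1), $Q\in\mathcal C_y$. Then $Q\to X''$ is zero, so $Q$ embeds in $X'$ and lies in $\mathcal R_y$.

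Consequently each indecomposable summand $Q$ of $B$ either lies in $\mathcal R$ or satisfies $\operatorname{Hom}(\tau_A^{-1}X,Q)=0$. In both cases $\operatorname{Ext}^1_A(Q,X)=0$. Hence $\operatorname{Hom}_A(I,X)\cong\operatorname{Ext}^1_A(B,X)=0$.

(b) Suppose that an indecomposable injective $B$-module $Q$ has a nonzero map to $X$. Choose an epimorphism $X'\oplus X''\to Q$. As in (a), $Q\in\mathcal C_y$. The map $X''\to Q$ factors through a projective $A$-module, and $X''$ has no projective summand, so its image lies in $\operatorname{rad}Q$. Thus $X'\to Q$ is onto. So $Q$ is an Ext-injective object of $\mathcal R_y$, contrary to Lemma 2.4(a).

(c) Write $e^-=e_y^-$. By (b), the composite $D(Be^-)\subseteq P_y\to\overline{P_y}$ is zero. This means that
$$(1-e^-)Be^-=0.\tag{2}$$
So $N(1-e^-)$ is a submodule of every $B$-module $N$. By Lemma 2.2(a), it follows that $Y/YI=\overline Y$ for $Y\in\mathcal A_y$.

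Apply $\operatorname{Hom}_A(B,-)$ to a minimal injective copresentation of $X$ over $A$. This gives an injective copresentation over $B$, and shows that $\tau_B^{-1}X$ is a summand of $\tau_A^{-1}X\otimes_AB=\overline{\tau_A^{-1}X}$. This proves the first assertion.

By (2), the minimal projective presentation of $X$ over $B$ lies in $\operatorname{add}(1-e^-)B$. So $(\operatorname{soc}\tau_BX)e^-=0$. The usual embedding $\tau_BX\subseteq\tau_AX$ therefore induces an embedding of $\tau_BX$ in $\overline{\tau_AX}$. By (b), $\operatorname{Hom}(DB,\tau_BX)=0$, which is equivalent to $\operatorname{pd}_BX\le1$. ∎

In $D^b(B)=D^b(\operatorname{mod}B)$, orthogonals are taken with respect to all shifts.

**Lemma 4.2.** *The injective dimensions over $B$ of the modules in $\mathcal R$ are bounded, and $\mathcal R^\perp\subseteq{}^\perp\mathcal R$ in $D^b(B)$.*

*Proof.* Let $e_1B$ be the sum of the indecomposable projective $B$-modules lying in $\mathcal R$. By Lemma 4.1(a), $\operatorname{Hom}(\mathcal R,(1-e_1)B)=0$. In particular $(1-e_1)Be_1=0$. So $H=e_1Be_1$ is a quotient of $B$, with injective cogenerator $\nu_B(e_1B)$.

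The algebra $H$ is the endomorphism algebra of an object without self-extensions in the hereditary category $\bigoplus_y\mathcal U_y$. By the Happel–Ringel lemma its quiver is acyclic, so it has finite global dimension.

Let $X\in\mathcal R$ be indecomposable, and put $X'=\tau_B^{-1}X\in\mathcal R$. A minimal resolution $0\to Q_1\to Q_0\to X'\to0$ gives an exact sequence
$$0\to X\to\nu_BQ_1\to\nu_BQ_0\to D\operatorname{Hom}(X',B)\to0.$$
Its last term is an $H$-module. Hence $\operatorname{id}_BX\le2+\operatorname{gl.dim}H$. Also, $X$ lies in the thick subcategory generated by the images of $\mathcal R$ under the derived Nakayama functor $\mathbf L\nu_B$. Now use $\operatorname{Hom}(Z,\mathbf L\nu_BW)\cong D\operatorname{Hom}(W,Z)$ for perfect $W$. ∎

**Proposition 4.3.** *There are a weighted projective line $\mathbb X$ and an equivalence $\Theta:D^b(B)\to D^b(\operatorname{coh}\mathbb X)$ taking $\mathcal R$ to torsion sheaves and $B$ to a tilting sheaf. Moreover:*

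(a) *A $B$-module $N$ with $\operatorname{Hom}_B(N,\mathcal R)=0=\operatorname{Ext}^1_B(N,\mathcal R)$ is zero.*

(b) *If no $\mathcal C_y$ contains a projective, then $\Theta B$ is a vector bundle.*

*Proof.* **Step 1: embedding the curve.** By Lemma 3.3(b), $I$ annihilates $\mathcal E$. Define
$$\Phi=R\Gamma(\mathbb Y,-\otimes\mathcal E):D^b(\operatorname{coh}\mathbb Y)\to D^b(B).$$
By tensor–Hom adjunction and Serre duality, its left and right adjoints are
$$\Psi N=N\otimes_B^{\mathbf L}\mathcal E^\vee,\qquad\Psi'N=(\mathcal E\otimes_B^{\mathbf L}DN)^\vee\otimes\omega_{\mathbb Y}[1].$$
These complexes are bounded because the fibres $E_y$ have bounded injective and projective dimensions.

The functor $\Phi$ takes the skyscraper sheaf $k_y$ to $E_y$. The $E_y$ are orthogonal bricks of projective dimension at most one. The space $\operatorname{Ext}^1_B(E_x,E_y)$ is $K$ for $x=y$ and zero otherwise. By Lemma 3.3(b), $\Phi$ takes the nonsplit self-extension of $k_y$ to a nonsplit extension. So $\Phi$ is bijective on all spaces $\operatorname{Hom}(k_x,k_y[i])$.

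An exact functor with both adjoints that has this property on a spanning class is fully faithful [Br, Theorem 2.3]. Thus $\Phi$ is fully faithful. It follows that $K_0(\mathbb Y)\cong\mathbb Z\oplus\operatorname{Pic}\mathbb Y$ is a summand of $K_0(B)$. So $\operatorname{Pic}\mathbb Y$ is finitely generated, and $\mathbb Y\cong\mathbb P^1$.

**Step 2: an exceptional sequence.** For $1\le j\le r_y$, let $Q_{y,j}\in\mathcal R_y$ be the $\mathcal U_y$-quotient of $E_y$ of length $j$. For $j<r_y$ and $k\le r_y$, computation in the tube gives:

- $\operatorname{Ext}^1(Q_{y,j},Q_{y,k})=0$;
- $\operatorname{Hom}(Q_{y,j},Q_{y,k})$ is spanned by the projection if $j\ge k$, and is zero otherwise;
- the projection $E_y\to Q_{y,j}$ induces isomorphisms on $\operatorname{Hom}(E_y,-)$ and $\operatorname{Ext}^1(E_y,-)$.

Testing against skyscraper sheaves gives $\Psi Q_{y,j}=0$, and shows that the projection induces $k_y\cong\Psi'Q_{y,j}$. Hence $\Phi\mathcal O$, $\Phi\mathcal O(1)$ and the $Q_{y,j}$ with $j<r_y$ form, suitably ordered, a strong exceptional sequence.

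Its members are perfect; for the first two this follows from boundedness of $\Psi'$ on simple modules. Their classes in $K_0(\operatorname{proj}B)$ are independent, so there are finitely many. Let $\Sigma$ be their sum.

Let $\mathbb X$ be $\mathbb P^1$ with weights $r_y$. The computation identifies $\operatorname{End}\Sigma$ with the squid algebra, that is, the endomorphism algebra of the standard tilting sheaf (see [CK])
$$\Sigma_{\mathbb X}=\mathcal O\oplus\mathcal O(\vec c)\oplus\bigoplus_y\bigoplus_{1\le j<r_y}\mathcal O(\vec c)/\mathcal O(\vec c-j\vec x_y).$$

**Step 3: $\Sigma$ generates.** By Lemma 2.4(a), $\mathcal R_y$ is a cogenerating torsion class in $\mathcal U_y$. Therefore $D^b(\mathcal R_y)\simeq D^b(\mathcal U_y)$ [BV, §5.4]. So the exact inclusion $\mathcal R_y\subseteq\operatorname{mod}B$ extends to a triangle functor $\rho_y:D^b(\mathcal U_y)\to D^b(B)$.

The thick subcategory $\langle\Sigma\rangle$ contains $E_y$, which is the cone of a map $\Phi\mathcal O\to\Phi\mathcal O(1)$. It thus contains the images under $\rho_y$ of all simple objects, and hence contains $\mathcal R$. Consequently
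$$\Sigma^\perp\subseteq\mathcal R^\perp\subseteq{}^\perp\mathcal R\subseteq{}^\perp\Sigma.$$
The last inclusion holds because $\Psi$ vanishes on ${}^\perp\mathcal R$.

Since $\Sigma$ comes from an exceptional sequence of perfect complexes, there is a triangle $Z'\to B\to Z''\to Z'[1]$ with $Z'\in\langle\Sigma\rangle$ and $Z''\in\Sigma^\perp$. By the displayed inclusions it splits, and $\operatorname{Hom}(Z'',\mathcal R)=0$. As $\mathcal R$ cogenerates $B$, we get $Z''=0$. Thus $\Sigma$ is a tilting complex.

**Step 4: identifying $B$.** Rickard's theorem gives an equivalence $\Theta$ extending the identification of $\operatorname{add}\Sigma$ with $\operatorname{add}\Sigma_{\mathbb X}$. It takes $E_y$ to the cokernel of the map $\mathcal O\to\mathcal O(\vec c)$ vanishing at $y$. It takes the chain of the $Q_{y,j}$ to the chain of quotients of this uniserial sheaf.

Hence $\Theta\rho_y$ takes the simple objects of $\mathcal U_y$ bijectively to the simple sheaves at $y$. It therefore restricts to an exact functor from $\mathcal U_y$ to torsion sheaves. By Lemma 2.4(a), every simple sheaf embeds in an object of $\Theta\mathcal R$. So
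$$\operatorname{Hom}(\mathcal F,\Theta\mathcal R)\ne0\quad\text{for every nonzero sheaf }\mathcal F.\tag{3}$$

Write $\Theta B=\bigoplus_k\mathcal T_k[k]$ with sheaves $\mathcal T_k$. Since $\operatorname{Hom}(B,\mathcal R[k])=0$ for $k\ne0$, (3) shows that $\Theta B$ is a sheaf. It is thus a tilting sheaf.

For a $B$-module $N$ we then have $\Theta N=\mathcal F_0\oplus\mathcal F_1[1]$ with sheaves $\mathcal F_i$. So (3) gives (a).

In case (b), $\mathcal R_y=\mathcal U_y$ for all $y$. Then $\operatorname{Ext}^1(\Theta B,-)$ vanishes on all simple sheaves, and $\Theta B$ is a bundle. ∎

In particular, $B$ is almost concealed canonical and its quiver is acyclic.

## 5. Recovering $A$

Let $e$ be the sum of our primitive idempotents that are not in $I$. Then $B\cong eAe/eIe$ and $eIe\subseteq\operatorname{rad}(eAe)$.

We use the criterion of Skowroński and Yamagata ([SY1, SY2]; see [JKS, Proposition 4.4 and Theorem 4.5]):

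> If the left annihilator of $I$ equals $Ie$ and the quiver of $B=A/I$ is acyclic, then $A\cong\widehat B/(\varphi\nu)$ for a positive automorphism $\varphi$.

**Proposition 5.1.** *We have $A\cong\widehat B/(\varphi\nu)$ with $\varphi$ positive. If the $\mathcal C_y$ are pairwise Hom-orthogonal and $\varphi$ is rigid, then $\Theta B$ is a bundle.*

*Proof.* Let $J$ be the left annihilator of $I$. It is the largest $B$-submodule of $A_A$, so $J\cong DB$ and $J$ is generated by $\mathcal R$. Maps in $\mathcal R$ that factor through $A$ are zero. Hence every map from $A$ to a module of $\mathcal R$ kills $J$, which means that $J\subseteq I$. Put $N=I/J$. We show that $Ne=0$.

Let $X\in\mathcal R_y$ be indecomposable and put $Y=\tau_A^{-1}X$. We first claim that
$$\operatorname{Hom}(Y,I)=\operatorname{Hom}(Y,J).$$
Indeed, $e_y^+I=P_yI\subseteq P_ye_y^-$, so every map $Y\to e_y^+I$ is zero by Lemma 2.2(a). The socle of $(1-e_y^+)A$ is killed by $e_y^-$. So every map $Y\to(1-e_y^+)I$ factors through $\overline Y$ and has image in $J$. This proves the claim.

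Let $h:Q_1\to Q_0$ be a minimal projective presentation of $Y$. Both terms lie in $\operatorname{add}eA$, since $\operatorname{top}Q_0=\operatorname{top}\overline Y$ and $\operatorname{top}Q_1=\operatorname{soc}X$.

As in (1), $\operatorname{Hom}(h,W)$ has kernel $\operatorname{Hom}(Y,W)$ and cokernel $D\operatorname{Hom}(W,X)$. For $W=J$ and $W=I$ the kernels agree, and the cokernels vanish by Lemma 4.1. By the snake lemma, $\operatorname{Hom}(h,N)$ is bijective.

The sequence $0\to X\to(\nu_AQ_1)e\to(\nu_AQ_0)e$ is an injective copresentation over $eAe$, and
$$\operatorname{Hom}_{eAe}(Ne,(\nu_AQ_i)e)\cong D\operatorname{Hom}_A(Q_i,N).$$
Therefore $\operatorname{Hom}_{eAe}(Ne,X)=0=\operatorname{Ext}^1_{eAe}(Ne,X)$.

Let $N'=Ne/(Ne\cdot eIe)$, a $B$-module. Then $\operatorname{Hom}_B(N',X)=0$. Given an extension $0\to X\to V\to N'\to0$ of $B$-modules, the map $Ne\to N'$ lifts to $V$, and the lift factors through $N'$. So $\operatorname{Ext}^1_B(N',X)=0$ as well.

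Proposition 4.3(a) gives $N'=0$, and Nakayama's lemma gives $Ne=0$. Thus $Ie=Je=J$, and the criterion applies.

If $\varphi$ is rigid, $A$ and $B$ have equally many simple modules, so every simple $A$-module occurs in $\mathcal R$. A projective-injective module in $\mathcal C_y$ then receives a nonzero map from some $\mathcal R_x$, necessarily with $x\ne y$. Orthogonality excludes this, and Proposition 4.3(b) applies. ∎

## 6. Proofs of Theorems A and B

Let now $B$ be any almost concealed canonical algebra. Happel's theorem [Ha] gives $\underline{\operatorname{mod}}\,\widehat B\simeq D^b(\operatorname{coh}\mathbb X)$.

Divide the indecomposables into *levels*. In the domestic and wild cases these are
$$\cdots<\text{bundles}[i]<\text{torsion sheaves}[i]<\text{bundles}[i+1]<\cdots.$$
In the tubular case, subdivide the bundles by slope. A projective is given the level of its radical. We use the following known structure of $\operatorname{mod}\widehat B$ [ANS, NS, Sk1, LS2].

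**(R1)** Levels are unions of components, and there are no nonzero maps from a higher level to a lower one. Automorphisms of $\widehat B$ permute the levels and preserve their order. For a level $q$ we have $\Omega^{-1}q=q[1]$ and $\nu q=q[2]$.

**(R2)** The torsion levels, and in the tubular case all levels, are *tubular families*. These are $\mathbb P^1$-families of orthogonal generalized standard quasi-tubes, almost all of them homogeneous tubes. If $\widetilde E$ is the mouth of a homogeneous tube of level $q$, then:

- every quasi-tube of level $q$ contains a module with the same composition factors as $\widetilde E$;
- $\operatorname{Hom}(\widetilde E,N)\ne0$ if $q<\operatorname{lev}N<q[1]$;
- $\operatorname{Hom}(N,\widetilde E)\ne0$ if $q[-1]<\operatorname{lev}N<q$.

**(R3)** In the domestic case each remaining level is one generalized standard component. In the wild case it consists of components with stable part $\mathbb ZA_\infty$.

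**(R4)** $\widehat B$ is locally support-finite.

Let $g=\varphi\nu$ with $\varphi$ positive, and let $A=\widehat B/(g)$. By (R4) and [DS], the push-down functor $F$ is dense and $\Gamma_A=\Gamma_{\widehat B}/(g)$. Moreover,
$$\operatorname{Hom}_A(FX,FY)=\bigoplus_i\operatorname{Hom}(X,g^iY),$$
compatibly with all powers of the radical.

We need the action of $\varphi$ on levels. If $\varphi$ is rigid, some power of it fixes all simples and projectives. That power preserves ranks, slopes and the levels of projectives, so it fixes all levels. As $\varphi$ preserves order, it fixes all levels too.

Conversely, suppose $\varphi q\le q$ for some $q$. The set of objects $v=e_{m,i}$ with $\operatorname{lev}P(v)\le q$ is mapped into itself by $\varphi$, and $m$ is bounded above on it. By positivity, each such $v$ is $\varphi$-periodic, so $\varphi$ preserves its index $m$. This set meets every $\nu$-orbit, and $\varphi$ commutes with $\nu$ on objects. So $\varphi$ is rigid. Thus a strictly positive $\varphi$ raises every level.

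In either case $g$ raises every level, so $F$ maps components isomorphically onto components.

**Lemma 6.1.** *Let $\mathcal D,\mathcal D'$ be components of a level $q$, where $q$ is a tubular family or $B$ is of domestic type.*

(a) *If $\operatorname{Hom}(\mathcal D,g^i\mathcal D')\ne0$ for some $i\ne0$, then $\varphi$ is rigid, $\mathcal D$ contains a projective, and $\varphi\mathcal D'=\mathcal D$.*

(b) *$F\mathcal D$ fails to be generalized standard exactly when $\varphi$ is rigid, $\varphi\mathcal D=\mathcal D$, and $\mathcal D$ contains a projective.*

*Proof.* (a) By (R1), $i>0$. A nonzero map $X\to g^iY$ gives a common composition factor. So there are nonzero maps $P(v)\to X$ and $g^iY\to\nu P(v)$ for some $v$. Thus
$$q[2]\le g^iq\le(\operatorname{lev}P(v))[2]\le q[2].$$
Hence $i=1$, $\varphi$ is rigid, and $P(v)$ has level $q$. By orthogonality, $P(v)\in\mathcal D$ and $\nu P(v)\in g\mathcal D'$. The latter says that $P(\varphi^{-1}v)\in\mathcal D'$.

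(b) One direction follows from (a). For the other, let $P(v)\in\mathcal D=\varphi\mathcal D$. The nonzero map $P(v)\to\nu P(v)$ goes from $\mathcal D$ to $g\mathcal D\ne\mathcal D$, so it lies in the infinite radical. ∎

**Lemma 6.2.** *Let $\widetilde E$ be the mouth of a homogeneous tube of level $q$, and put $E=F\widetilde E$. Every indecomposable $A$-module $X$ with $[X]=[E]$ and $\operatorname{Hom}(E,X)=0$ is the push-down of a module of level $q$.*

*Proof.* By (1), $\operatorname{Hom}(X,E)=0$ too. Choose a lift $\widetilde X$ having a composition factor $S_1$ from the top of $\widetilde E$. It is Hom-orthogonal to $\widetilde E$. By (1) over $\widehat B$, it also has a composition factor $S_0$ from the socle of $\widetilde E$.

Since $\widehat B$ has no loops, the tube of $\widetilde E$ contains no simple module. Hence $\operatorname{lev}S_0<q<\operatorname{lev}S_1$. There are nonzero maps from the projective cover of $S_1$ to $\widetilde X$, and from $\widetilde X$ to the injective envelope of $S_0$. They give
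$$q[-1]<\operatorname{lev}\widetilde X<q[1].$$
By (R2), $\operatorname{lev}\widetilde X=q$. ∎

**Proof of Theorem A.** By Lemma 6.2, the push-down of any tubular family is complete. Lemma 6.1(b) now gives sufficiency in part 1.

Lemma 6.1(a) gives sufficiency in part 2, provided that in the rigid case some tubular family has no projectives. If $B$ is the endomorphism algebra of a tilting bundle, its simple modules are bundles, torsion sheaves, or bundles shifted by $[1]$. The simple $\widehat B$-modules are their $\nu$-translates, so none is a torsion sheaf shifted by $[1]$. Hence the level of unshifted torsion sheaves contains no projective.

For necessity, Proposition 5.1 gives $A\cong\widehat B/(\varphi\nu)$ and proves part 2. To finish part 1, suppose that $\varphi$ is rigid, and write $E=F\widetilde E$. Let $\mathcal D$ be a quasi-tube of the level of $\widetilde E$ that contains a projective. By (R2), choose $\widetilde X\in\mathcal D$ with the same composition factors as $\widetilde E$.

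The tube of $\widetilde E$ has no projective, so $\operatorname{Hom}(E,F\widetilde X)=0$ by (R2) and Lemma 6.1(a). By completeness, $F\mathcal D$ is generalized standard. Lemma 6.1(b) gives $\varphi\mathcal D\ne\mathcal D$. ∎

**Proof of Theorem B.** Sufficiency follows from Lemma 6.1(b).

Conversely, by the second Brauer–Thrall theorem [Ba, Bo], there are infinitely many indecomposables of some dimension. By Lemma 2.5 there is a homogeneous tube, so the family of all components is complete. Theorem A gives $A\cong\widehat B/(\varphi\nu)$ with $\varphi$ positive.

A generalized standard component has only finitely many nonperiodic $\tau$-orbits [Sk2, Theorem 2.3]. So (R3) excludes wild type.

If $\varphi$ is rigid, Lemma 6.1(b) shows that it fixes no component containing a projective. This is impossible in the domestic case. Indeed, some simple module has nonzero rank, so some level of bundles contains a projective. That level is a single component, and $\varphi$ fixes it. ∎

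## 7. Maximally saturated families

**Proof of Theorem C.** Call a module with top $T$ and socle $S$ a *$(T,S)$-module*. Let $e^\pm$ now be the sums of the corresponding idempotents over all quasi-tubes of $\mathcal C$. Put
$$\mathcal W=\{X\in\operatorname{add}\mathcal C:Xe^+=0=Xe^-\}.$$
By Lemma 2.2(c) and its dual, the part of $\mathcal W$ in one quasi-tube is the perpendicular category
$$\{X\in\mathcal U:\underline{\operatorname{Hom}}(X,\operatorname{rad}P)=0=\operatorname{Ext}^1(X,\operatorname{rad}P)\}.$$
Thus $\mathcal W$ is an exact abelian subcategory of $\operatorname{mod}A$. It contains all simple modules of $\mathcal C$, by Lemma 2.2(a).

**Step 1: $\mathcal W$ has a tube as a direct factor.** A set of orthogonal bricks in a tube generates a uniserial category. So its Ext-quiver has at most one arrow entering and one leaving each vertex. If a set of simple $A$-modules has such an Ext-quiver, only finitely many indecomposables have all composition factors in that set, because they are modules over a Nakayama algebra.

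Fix a quasi-tube. The summands of $\operatorname{rad}P$ are syzygies of simple modules, so they are orthogonal bricks in $\mathcal U$. If their Ext-quiver had an oriented cycle, their extension closure would have infinitely many indecomposables, as $\mathcal U$ is hereditary. Applying $\Omega^{-1}$ contradicts the preceding paragraph. So they form an exceptional sequence.

The perpendicular category of an exceptional object in a tube is the product of a tube and a possibly zero category of type $\mathbb A$. By induction, $\mathcal W$ has a tube $\mathcal V$ as a direct factor. By the first paragraph again, some simple object $U$ of $\mathcal V$ is not a simple module.

**Step 2: there are infinitely many $(T,S)$-modules.** Let $N$ be any of the infinitely many indecomposables of $\mathcal V$ whose top and socle in $\mathcal V$ are $U$. No simple module of $\mathcal C$ is a submodule or quotient of $N$. By (MS2), the top and socle of $N$ lie in $\operatorname{add}(S\oplus T)$.

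Let $V$ be a $(T,S)$-module. Applying (F1) to composites $N\to S\to V$ and $V\to T\to N$ gives $\operatorname{top}N\in\operatorname{add}T$ and $\operatorname{soc}N\in\operatorname{add}S$. In particular $e^\pm$ kill $S$ and $T$. So $V\in\mathcal W$ by Lemma 2.2(b).

If $[V:T]>1$, then $\operatorname{rad}V$ contains a $(T,S)$-module $V'$, and $V/V'\in\mathcal W$. By Lemma 2.1(a), the epimorphism $V'\to T$ extends to $V$, which is absurd. So $[V:T]=1$, and dually $[V:S]=1$.

Let $P(T)$ be the projective cover of $T$ and $I(S)$ the injective envelope of $S$. It follows that nonproportional nonzero maps $P(T)\to I(S)$ have nonisomorphic images.

Each $N$ above is the image of a map $P(T)^a\to I(S)^b$. If $\hom(P(T),I(S))=1$, each $N$ would be a direct power of the unique $(T,S)$-module, which is impossible. So this dimension is at least two, and there are infinitely many $(T,S)$-modules. By Lemma 2.5, one of them, $E$, lies in a homogeneous tube. It is the mouth module because $[E:T]=1$.

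**Step 3: completeness.** The minimal projective presentation of $E$ is $P(S)\to P(T)$, so $\theta=[-:T]-[-:S]$. A nonsimple stable module therefore has top in $\operatorname{add}T$ and socle in $\operatorname{add}S$.

Let $[X]=[E]$ and $\operatorname{Hom}(E,X)=0$. Then $X$ is semistable. Its stable factors are one $(T,S)$-module and some composition factors of $E$ other than $S$ and $T$. All these lie in $\mathcal C$, by (MS3′), (MS2) and $E\in\mathcal W$. By Lemma 2.1(a) and orthogonality, $\operatorname{add}\mathcal C$ is extension closed. Thus $X\in\operatorname{add}\mathcal C$, and $\mathcal C$ is complete.

**Step 4: the canonical algebra.** Apply Sections 3–5 to $E$. Let $\mathcal T=\bigoplus_v\mathcal T_v$ be the bundle part of $\Theta B$. By [LM, LS1], $\mathcal T$ is a tilting bundle on a weighted projective line with possibly smaller weights. Also, $B$ is a branch extension of $C=\operatorname{End}\mathcal T$ with respect to its tubular family of torsion sheaves. If $\varphi$ is rigid, then $B=C$ by Proposition 5.1. It remains to show that $\mathcal T$ is a twist of the canonical tilting bundle.

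The module $E$ corresponds to a simple sheaf at an ordinary point. So it is a sincere $C$-module with $[E:S_v]=\operatorname{rk}\mathcal T_v$. On $\operatorname{mod}C$ we have $\theta=-\operatorname{rk}$, so the stable $C$-modules are the simple torsion sheaves. Their dimension vectors are bounded by $[E]$. By Step 3, they all have simple top.

For $S_v\ne S,T$, the simple module $S_v$ is stable. The formula
$$\operatorname{Ext}^1_C(-,S_v)\cong D\operatorname{Hom}(\tau_C^{-1}S_v,-)$$
then shows that exactly one arrow ends at $v$. The quiver of $C$ is acyclic, and every vertex lies on a path from $T$ to $S$. So there is exactly one path from $T$ to $v$, and $[E:S_v]=1$. Thus all $\mathcal T_v$ are line bundles.

The presentation of $E$ gives $\mathcal T_T=\mathcal T_S(\vec c)$. Since $E$ is sincere with top $T$ and socle $S$, there are nonzero maps $\mathcal T_S\to\mathcal T_v\to\mathcal T_T$. After a twist, $\mathcal T$ is therefore a summand of $\bigoplus_{0\le\vec x\le\vec c}\mathcal O(\vec x)$. Being tilting, it equals this bundle. ∎

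**Example 7.1: (MS3) does not suffice.** Let $H$ be the Kronecker algebra. Let $E_\lambda$, $\lambda\in\mathbb P^1$, be its indecomposables of length two, with top $T$ and socle $S$. Form the one-point extension and its trivial extension
$$H'=H[E_\infty^3],\qquad A=H'\ltimes DH'.$$

For $\lambda\ne\infty$, the tube of $E_\lambda$ is orthogonal to $E_\infty$, so it remains a component of $\Gamma_{H'}$. Its modules $X$ satisfy $\operatorname{Hom}(X,H')=0=\operatorname{Hom}(DH',X)$. Hence $X\otimes_{H'}A=X$. Tensoring a minimal presentation with $A$ gives
$$\tau_AX=\operatorname{Hom}_{H'}(A,\tau_{H'}X)=X.$$
The almost split sequences of these tubes therefore remain almost split over $A$. Their mouths are orthogonal bricks, so they form a generalized standard family $\mathcal C$ of homogeneous tubes [JKS, Proposition 2.1]. This family satisfies (MS1) and (MS2).

We have $\hom_A(P(T),I(S))=2$, so the $(T,S)$-modules are exactly the $E_\lambda$. The projective $A$-module $P'$ at the extension vertex has $\operatorname{rad}P'/\operatorname{soc}P'=E_\infty^3$. Thus the component of $E_\infty$ has an almost split sequence with three nonprojective middle terms, and it is not a quasi-tube. So $\mathcal C$ satisfies (MS3) as well.

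However, $A$ is not of the form $\widehat B/(\varphi\nu)$ with $B$ almost concealed canonical and $\varphi$ positive. Otherwise Lemma 6.2, applied to $E=E_0$ and $X=E_\infty$, would put $E_\infty$ in a quasi-tube. Branch extensions of canonical algebras are almost concealed canonical, so this contradicts the literal statement of [JKS, Theorem 1.1]. It also shows that completeness cannot be dropped from Theorem A.
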